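\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{dhef}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[teor]{Remark}
\newtheorem{ehse}[teor]{Example}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\HH{\mathcal{H}^{n-1}}
\def\uo{u_{\phi}}
\def\ul{\underline{u}_{\phi}}
\def\pscal#1#2{\langle#1,\,#2\rangle}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Mass transfer in inhomogeneous media]
{A boundary value problem in mass transfer theory \\ for inhomogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boundary value problems, mass transfer theory, transport density, Osgood condition}
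\subjclass[2020]{Primary 35A02, Secondary 35F21, 49Q22}

\begin{abstract}
We study a Dirichlet problem for a Monge--Kantorovich system whose gradient constraint varies from point to point. We show that the existence of an integrable transport density, and the necessary and sufficient conditions for uniqueness found by Crasta and Malusa for a constant constraint, persist under a one-sided integral bound on the curvature of the medium. For the constraint $|Du|\leq k(x)$, with $k$ continuous and positive, it is enough that $\|(\Delta k)^+\|_{L^q}\leq\Theta(q)$ for all $q$, where $\int^\infty\Theta(q)^{-1/2}\,dq=\infty$. This condition on $\Theta$ is optimal: whenever it fails, so do existence and both implications of the uniqueness criterion for the density.
\end{abstract}

\maketitle

\section{Introduction}

Sand poured on a table $\Omega$ with a rim of height $\phi$ settles into a standing layer of height $u$, over which a layer of thickness $v$ rolls towards the boundary. If $f\geq0$ is the source and $k>0$ is the critical slope, the equilibria are described by
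\begin{equation}\label{f:iso}
\begin{cases}
-\dive(v\,Du)=f & \text{in $\Omega$},\\
|Du|\leq k,\ v\geq0 & \text{in $\Omega$},\\
(k-|Du|)v=0 & \text{in $\Omega$},\\
u=\phi & \text{on $\partial\Omega$}
\end{cases}
\end{equation}
(see \cite{CaCa,HK}). In an inhomogeneous medium $k$ depends on the point. The sand then runs along curves which may merge or split, and it is not clear that $v$ is a function, nor that the data determine it.

We deal with the following anisotropic version of \eqref{f:iso}, in a bounded connected open set $\Omega\subset\R^n$, $n\geq2$:
\begin{equation}\label{f:MK}
\begin{cases}
-\dive(v\,D\rho(x,Du))=f & \text{in $\Omega$},\\
\rho(x,Du)\leq1,\ v\geq0 & \text{in $\Omega$},\\
(1-\rho(x,Du))v=0 & \text{in $\Omega$},\\
u=\phi & \text{on $\partial\Omega$}.
\end{cases}
\end{equation}
Here $v$ is required to be integrable, and we are given:
\begin{itemize}
\item[-] a continuous family $K(x)$ of convex bodies of class $C^1$, with gauge functions $\rho(x,\cdot)$ (the symbol $D\rho$ denotes the gradient in the second variable);
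\item[-] a source $f\in L^1(\Omega)$, $f\geq0$;
\item[-] a continuous datum $\phi$, compatible with the constraint.
\end{itemize}
System \eqref{f:iso} corresponds to $\rho(x,p)=|p|/k(x)$, after rescaling $v$ by $k^2$.

For a constant $K$ the problem is well understood. Bianchini \cite{Bi} constructed a solution $(\uo,v_f)$, where $\uo$ is the Lax--Hopf function, by disintegrating the Lebesgue measure along the transport rays. Building on his work, Crasta and Malusa \cite{CM} proved that $v$ is unique if and only if the union $T$ of the rays with both endpoints on $\partial\Omega$ is negligible, and that $u$ is unique if and only if the set $J$ of the final points of the rays in $\Omega$ lies in $\spt f$. Other boundary conditions are considered in \cite{CM2,CM3,DPJ}, and existence for nonsmooth $K$ in \cite{BiGl}, always with a constraint independent of $x$. For variable constraints, the structure of the transport has been studied for smooth Riemannian metrics \cite{FM}, for weights $k$ of class $C^{1,1}$ or better \cite{Dw,DG}, and in non-branching spaces with the measure contraction property \cite{BiCa}. In all these settings the curvature is locally bounded from below.

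We prove that the existence result and both uniqueness criteria hold for a much larger class of media, and we find the exact threshold (see Section~\ref{s:problem} for the statements). For \eqref{f:iso} the result is the following. Let $\Theta$ be nondecreasing, and consider all continuous positive weights $k$ such that, in the sense of distributions,
\[
\Delta k\leq g,\qquad \|g\|_{L^q}\leq C\,\Theta(q)\quad\text{for all } q\geq1 .
\]
The results of \cite{Bi,CM} hold for all these weights \emph{if and only if}
\begin{equation}\label{f:carl}
\int_1^\infty\frac{dq}{\sqrt{\Theta(q)}}=\infty .
\end{equation}
For example, they hold if $k$ is superharmonic, even if it is not Lipschitz, or if $\exp(c\sqrt g)$ is integrable for some $c>0$. They can fail for a weight which belongs to $W^{2,q}$ for every $q<\infty$ and is smooth except at one point. The same threshold applies to uniformly convex anisotropies and to limits of Riemannian metrics with integral Ricci bounds. Our theorem also covers every constant $K$ of class $C^1$, so that it contains the results quoted from \cite{Bi,CM}.

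In this generality there is no geodesic flow, and neither the non-branching of the rays nor a disintegration formula is available at the outset. We derive what is needed from a single upper bound of Osgood type on $\dive D\rho(x,Dw)$, for distance functions $w$. To prove this bound we approximate $w$ by finitely many cones, as in \cite{Bi,BiGl}, and we follow the dependence on the exponent in the integral Laplacian comparison of Petersen and Wei \cite{PW}. The use of the growth of $L^q$ norms goes back to Yudovich \cite{Yu}; see \cite{CJMO} for flows with unbounded divergence, and \cite{Li} for one-sided bounds on the Laplacian in Hamilton--Jacobi theory. The main step is to show that almost every point is reached by only one ray. This is related to the essential non-branching theorem of Rajala and Sturm \cite{RS}, which relies on convexity of the entropy and hence on a uniform curvature bound. Branching under Kato bounds on the curvature was exhibited in \cite{CMT}.

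Let us comment on the assumptions. An arbitrary $C^1$ anisotropy cannot be combined with an inhomogeneity, even an analytic one (see Example~\ref{e:lr}). The optimality of \eqref{f:carl} refers to the classes defined by $\Theta$: we do not claim that our hypothesis is necessary for each individual medium. As in \cite{CM}, the source is non-negative and the constraint is of class $C^1$.

The plan is as follows. Sections~\ref{s:prel} and~\ref{s:ext} contain the notation and the basic facts on Lipschitz extensions. The results are stated in Section~\ref{s:problem}. The divergence estimate is proved in Section~\ref{s:div} and is used in Section~\ref{s:exist} to construct a solution. Section~\ref{s:min} decouples the system, and Sections~\ref{s:uv} and~\ref{s:uu} deal with the uniqueness of $v$ and of $u$. The counterexamples are in Section~\ref{s:sharp}.

\section{Notation and preliminaries}\label{s:prel}

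We write $|E|$ for the Lebesgue measure of a set $E$, $\one_E$ for its characteristic function, and $\spt f$ for the essential support of $f$ in $\Omega$. The cone of non-negative integrable functions is $L^1_+(\Omega)$. We assume that
\begin{equation}\label{f:hypk}
\begin{gathered}
\text{$\rho\in C(\overline\Omega\times\R^n)$, and each $\rho(x,\cdot)$ is the gauge of a compact}\\
\text{convex set $K(x)$ of class $C^1$, with $0$ in its interior.}
\end{gathered}
\end{equation}
The polar gauge $\rho^0(x,\xi):=\max_{p\in K(x)}\pscal{p}{\xi}$ is continuous, and there are $c_1,c_2>0$ with $c_1|\xi|\leq\rho^0(x,\xi)\leq c_2|\xi|$. Since $K(x)$ is of class $C^1$, if $\rho(x,p)\leq1$ and $\rho^0(x,\xi)\leq1$ then
\begin{equation}\label{f:dual}
\pscal{p}{\xi}\leq1,\quad\text{with equality if and only if } \rho(x,p)=1 \text{ and } \xi=D\rho(x,p).
\end{equation}
The reflected gauge is $\check\rho(x,p):=\rho(x,-p)$. Replacing $\rho$ by $\check\rho$ reverses the orientation of curves.

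All curves are Lipschitz. The length $L(\gamma):=\int\rho^0(\gamma,\gamma')\,dt$ is lower semicontinuous under uniform convergence. For $U\subseteq\Omega$ open, $d_U(y,x)$ is the infimum of the lengths of the curves in $U$ from $y$ to $x$, and $d:=d_\Omega$.

A locally Lipschitz function $w$ on $U$ is a \emph{subsolution} if $\rho(x,Dw)\leq1$ a.e. By mollification and the continuity of $\rho$, this is equivalent to $w(x)-w(y)\leq d_U(y,x)$ for all $x,y\in U$. In that case $\rho(x,Dw)\leq1$ at every point of differentiability.

\begin{dhef}
Let $w$ be a subsolution in $U$. A \emph{ray} of $w$ is a curve $\gamma\colon[a,a']\to\overline U$, $a<a'$, such that $\rho^0(\gamma,\gamma')\leq1$ a.e., and $\gamma(t)\in U$, $w(\gamma(t))=t$ for $a<t<a'$. We call $w$ a \emph{distance function} in $U$ if every point of $U$ is the final point of a ray.
\end{dhef}

If a distance function $w$ is differentiable at $x$, then \eqref{f:dual}, applied to a limit of difference quotients of a ray ending at $x$, gives $\rho(x,Dw(x))=1$. In particular the level sets of $w$ are negligible. We set
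\[
b_w:=D\rho(x,Dw).
\]
By \eqref{f:dual}, every ray satisfies $\gamma'(t)=b_w(\gamma(t))$ for a.e.\ $t$ such that $w$ is differentiable at $\gamma(t)$. Moreover
\begin{equation}\label{f:mono}
\pscal{b_w}{Dw-Dz}\geq0\quad\text{a.e., for every subsolution $z$.}
\end{equation}

An \emph{Osgood modulus} is a continuous nondecreasing function $\omega$ on $[0,\infty)$, positive on $(0,\infty)$, with $\int_0^1ds/\omega(s)=\infty$. Osgood's lemma states that a bounded measurable function $M\geq0$ satisfying $M(s)\leq c\int_a^s\omega(M(r))\,dr$ on $[a,a']$ vanishes there (see \cite[Lemma~3.4]{BCD}). We denote by $\mathcal M_\omega(U)$ the set of measurable $h\geq0$ such that, for every compact $C\subset U$, there is a constant $c$ with
\begin{equation}\label{f:Mom}
\int_Eh\,dx\leq c\,\omega(|E|)\qquad\text{for all Borel sets } E\subseteq C .
\end{equation}
This property is local and is preserved by sums.

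Throughout, $\Theta\colon[1,\infty)\to[1,\infty)$ is nondecreasing. We denote by $Y_\Theta$ the set of measurable $g\geq0$ on $\Omega$ with $\sup_{q\geq1}\|g\|_{L^q(\Omega')}/\Theta(q)<\infty$ for every $\Omega'\Subset\Omega$.

Finally, a distribution bounded from above by a locally integrable function is a Radon measure. If $\sigma$ is a locally bounded field whose divergence is a Radon measure, then Lipschitz functions with compact support may be used to test $\dive\sigma$.

\section{Lipschitz extensions}\label{s:ext}

Let $U\subseteq\Omega$ be open and let $w\in C(\overline U)$ be a subsolution in $U$. We call a curve \emph{entering} if it starts at a point $y\in\partial U$ and afterwards stays in $U$. We parametrize it by length, with initial time $w(y)$, so that its final time is $w(y)+L(\gamma)$. When taking limits, we extend it to $\R$ by constants. Define
\[
\overline w(x):=\inf\{w(y)+L(\gamma):\ \gamma\text{ entering, from $y$ to $x$}\},\qquad x\in U,
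\]
and $\overline w:=w$ on $\partial U$. Symmetrically, $\underline w(x)$ is the supremum of $w(y)-L(\gamma)$ over the curves from $x$ to $y\in\partial U$ which lie in $U$ except for their final point, and $\underline w:=w$ on $\partial U$. The following facts are standard (compare \cite[Chap.~5]{Li} and \cite[Sect.~3]{CM}).

\begin{lemma}\label{l:ext}
\noindent (i) $\overline w$ and $\underline w$ are the largest and the smallest subsolutions in $C(\overline U)$ which agree with $w$ on $\partial U$.

\noindent (ii) Let $\gamma_j$ be entering curves whose final points tend to $x\in U$ and whose final times tend to $\overline w(x)$. Then a subsequence converges uniformly to a curve whose part after the last contact with $\partial U$ is a ray of $\overline w$ ending at $x$.

\noindent (iii) Every $x\in U$ is the final point of a ray of $\overline w$ starting on $\partial U$, and the initial point of a ray of $\underline w$ ending on $\partial U$.
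\end{lemma}

\begin{proof}
By reflection it is enough to consider $\overline w$. Concatenating curves shows that it is a subsolution, and it clearly dominates every subsolution with the same boundary values. If $y\in\partial U$ is nearest to $x$, then $w(x)\leq\overline w(x)\leq w(y)+c_2|x-y|$, which gives continuity up to the boundary.

In (ii), let $\gamma_j$ be defined on $[a_j,a_j']$ and end at $x_j$. For $t$ in this interval,
\[
\overline w(x_j)-(a_j'-t)\leq\overline w(\gamma_j(t))\leq t .
\]
By Ascoli's theorem a subsequence converges to a curve $\gamma$. On the limit interval, $\overline w(\gamma(t))=t$, and $\rho^0(\gamma,\gamma')\leq1$ by lower semicontinuity. This proves (ii). Applying (ii) to a minimizing sequence gives (iii).
\end{proof}

\begin{rk}\label{r:dist}
If $F\neq\emptyset$ is relatively closed in $\Omega$, then $d(F,\cdot)$ is a distance function in $\Omega\setminus F$. Indeed, on every ball $B\Subset\Omega\setminus F$ it is the largest extension of its own boundary values.
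\end{rk}

\begin{rk}\label{r:touch}
Let $z\leq w$ be subsolutions with $z(x)=w(x)$. The difference $w-z$ is nondecreasing along the rays of $w$ and nonincreasing along those of $z$. Hence $z=w$ on every ray of $w$ ending at $x$ and on every ray of $z$ starting at $x$, and these curves are rays of both functions.
\end{rk}

\section{Statement of the problem}\label{s:problem}

Let $X_\phi$ be the set of subsolutions in $\Omega$ which belong to $C(\overline\Omega)$ and equal $\phi$ on $\partial\Omega$. Our assumptions are:
\begin{itemize}
\item[(H1)] $\Omega\subset\R^n$, $n\geq2$, is nonempty, bounded, open and connected.
\item[(H2)] $f\in L^1_+(\Omega)$.
\item[(H3)] $\rho$ satisfies \eqref{f:hypk}.
\item[(H4)] $X_\phi\neq\emptyset$.
\item[(H5)] There are a continuous function $m>0$ on $\Omega$ and an Osgood modulus $\omega$ with the following property. For every open $U\subseteq\Omega$ and every distance function $w$ in $U$ there is $h\in\mathcal M_\omega(U)$ such that
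\[
\dive(m\,b_w)\leq h\qquad\text{in }\mathcal D'(U).
\]
The same holds for $\check\rho$, with the same $m$ and $\omega$.
\end{itemize}
A \emph{solution} of \eqref{f:MK} is a pair $(u,v)\in X_\phi\times L^1_+(\Omega)$ such that $(1-\rho(x,Du))v=0$ a.e.\ and the first equation holds in the sense of distributions.

By Lemma~\ref{l:ext}, $X_\phi$ has a largest element $\uo$, the Lax--Hopf function, and a smallest element $\ul$. The function $\uo$ is a distance function, and we write $b:=b_{\uo}$. We denote by
\begin{itemize}
\item[-] $\Gamma(x)$ the nonempty set of the rays of $\uo$ from $\partial\Omega$ to $x\in\Omega$;
\item[-] $J$ the set of the points of $\Omega$ from which no ray of $\uo$ starts;
\item[-] $T$ the set of the points of $\Omega$ lying on a ray of $\uo$ with both endpoints on $\partial\Omega$.
\end{itemize}
A ray of one element of $X_\phi$ with both endpoints on $\partial\Omega$ is a ray of every element, because its length equals the increment of $\phi$. Together with Lemma~\ref{l:ext}(iii) and Remark~\ref{r:touch}, this gives
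\begin{equation}\label{f:T}
T=\{x\in\Omega:\ \uo(x)=\ul(x)\},\qquad \gamma\cap\Omega\subseteq T\quad\text{for } x\in T,\ \gamma\in\Gamma(x).
\end{equation}

\begin{teor}\label{t:main}
Assume (H1)--(H5).

\noindent (i) For a.e.\ $x\in\Omega$ the set $\Gamma(x)$ consists of a single ray $\gamma_x\colon[a(x),\uo(x)]\to\overline\Omega$. There is $v_f\in L^1_+(\Omega)$ such that
\begin{equation}\label{f:vf}
\int_\Omega v_f\,\psi\,dx=\int_\Omega f(x)\int_{a(x)}^{\uo(x)}\psi(\gamma_x(t))\,dt\,dx
\end{equation}
for all bounded Borel $\psi$, and $(\uo,v_f)$ solves \eqref{f:MK}.

\noindent (ii) The solutions of \eqref{f:MK} are exactly the pairs $(u,v_f+\tilde v)$, where $u\in X_\phi$ equals $\uo$ on $\spt f$, and $\tilde v\in L^1_+(\Omega)$ vanishes outside $T$ and satisfies $\dive(\tilde v\,b)=0$.

\noindent (iii) The $v$-component is unique if and only if $|T|=0$.

\noindent (iv) The $u$-component is unique if and only if $J\subseteq\spt f$.
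\end{teor}

The next theorem gives conditions on the medium which imply (H5).

\begin{teor}\label{t:cases}
Assume (H1) and (H3), and let $\Theta$ satisfy \eqref{f:carl}. Then (H5) holds in each of the following cases.
\begin{itemize}
\item[(A)] $K(x)$ does not depend on $x$.
\item[(B)] $\rho(x,p)=|p|/k(x)$, and $\Delta k\leq g$ in $\mathcal D'(\Omega)$ for some $g\in Y_\Theta$.
\item[(C)] For some $g\in Y_\Theta$ and some constants $0<\lambda_0\leq\Lambda_0$, the function $H=\rho^2/2$ satisfies, in $\mathcal D'(\Omega\times\R^n)$,
\[
\lambda_0I\leq D^2_{pp}H\leq\Lambda_0I,\qquad |D^2_{xp}H|\leq\sqrt{g(x)}\,|p|,\qquad D^2_{xx}H\geq-g(x)|p|^2I .
\]
\item[(D)] $\rho^0(x,\xi)^2=\pscal{G(x)\xi}{\xi}$, where $G$ is a locally uniform limit of smooth Riemannian metrics $G_j$ with $\mathrm{Ric}(G_j)\geq-g_jG_j$, and $\sup_{j,q}\|g_j\|_{L^q(\Omega')}/\Theta(q)<\infty$ for every $\Omega'\Subset\Omega$.
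\end{itemize}
\end{teor}

In case (A) the rays are segments, $T$ and $J$ are the sets used in \cite{CM}, and we recover the results proved there.

\begin{teor}\label{t:sharp}
Let $n\geq2$ and suppose that $\Theta$ does not satisfy \eqref{f:carl}. Then each of the following situations occurs for some data satisfying (H1)--(H4), where $\Omega$ is a cylinder, $f$ is bounded, $\rho(x,p)=|p|/k(x)$, and $k\in C^1(\overline\Omega)$ is smooth except at one point, with $|D^2k|\in Y_\Theta$:
\begin{itemize}
\item[(a)] problem \eqref{f:MK} has no solution;
\item[(b)] $T=\emptyset$, and there are infinitely many $v$-components;
\item[(c)] $|T|>0$, and there is exactly one $v$-component.
\end{itemize}
\end{teor}

Such weights satisfy the bounds in (B), (C) and, after mollification, (D). Thus \eqref{f:carl} is optimal in all three cases.

\section{The divergence estimate}\label{s:div}

In this section we prove Theorem~\ref{t:cases}. A gauge is called \emph{smooth} if, for $p\neq0$, the function $H=\rho^2/2$ is of class $C^\infty$ and $D^2_{pp}H>0$.

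\begin{dhef}
Let $\rho$ be a smooth gauge, $m>0$ a smooth function, $g\geq0$ a continuous function, and $\lambda,\Lambda>0$. The pair $(\rho,m)$ satisfies the \emph{Riccati condition} in a ball $B$ if there is a locally Lipschitz expression $\theta=\theta(x,Dw,D^2w)$ such that, for every smooth solution $w$ of $\rho(x,Dw)=1$ in an open subset of $B$,
\begin{equation}\label{f:ric}
\theta'\leq-\lambda\theta^2+g,\qquad \frac1m\dive(m\,b_w)\leq\Lambda(\theta^++\sqrt g).
\end{equation}
The first inequality is required a.e.\ along each integral curve of $b_w$.
\end{dhef}

The following lemma is a local form of the estimate of Petersen and Wei \cite{PW}. The point is that $C$ depends neither on $q$ nor on $N$.

\begin{lemma}\label{l:PW}
Let $\rho$ be a smooth gauge on $\R^n\times\R^n$ with $c_1|\xi|\leq\rho^0\leq c_2|\xi|$, and let $(\rho,m)$ satisfy the Riccati condition in $B=B_r(x_0)$. Let $y_1,\dots,y_N\notin B$ and $w=\min_iw_i$, where $w_i=\alpha_i+d_{\R^n}(y_i,\cdot)$ and $\alpha_i\in\R$. Then $\dive(m\,b_w)\leq h$ in $B_{r/2}(x_0)$, for some $h\geq0$ with
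\[
\|h\|_{L^{2q}(B_{r/2}(x_0))}\leq C\,\|1+g\|_{L^q(B)}^{1/2}\qquad\text{for all } q\geq q_0 .
\]
The constants $C$ and $q_0$ depend only on $\lambda,\Lambda,r,c_1$ and on bounds for $m$ and $1/m$ in $B$.
\end{lemma}

\begin{proof}
The Finsler metric $\rho^0$ is complete. Hence the cut locus of $y_i$ is closed and negligible. Away from it and from $y_i$, the function $w_i$ is smooth, and geodesic polar coordinates $(t,\xi)$ are smooth coordinates in which $b_{w_i}=\partial_t$ (see \cite[Chap.~8]{BCS} and \cite{Sh}). In these coordinates $m\,dx=\mathcal J\,dt\,d\xi$, with
\[
\mathcal J'=\vartheta\mathcal J,\qquad \vartheta:=m^{-1}\dive(m\,b_{w_i}).
\]

Let $V_i$ be the set where $i$ is the least index with $w=w_i$. By the triangle inequality, $V_i$ contains every minimal geodesic from $y_i$ to one of its points. So, up to a null set, $V_i=\{0<t<\tau_i(\xi)\}$, where $\tau_i$ does not exceed the cut time. On $V_i$ we have $b_w=b_{w_i}$ a.e. We define $\theta$ on $V_i\cap B$ by means of $w_i$, and we set $h:=\Lambda m(\theta^++\sqrt g)$.

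For $0\leq\varphi\in C_c^\infty(B)$ and $\tau<\tau_i(\xi)$, an integration by parts gives
\[
-\int_0^\tau\varphi'\mathcal J\,dt\leq\int_0^\tau\varphi\,\vartheta^+\mathcal J\,dt .
\]
Letting $\tau\uparrow\tau_i(\xi)$, integrating in $\xi$ and summing over $i$, we get $-\int m\pscal{b_w}{D\varphi}\leq\int h\varphi$.

It remains to estimate $\theta^+$. Let $\zeta\in C_c^\infty(B)$, with $0\leq\zeta\leq1$, $\zeta=1$ on $B_{r/2}(x_0)$ and $|D\zeta|\leq4/r$. Put $\eta:=\zeta\theta^+$ and $l:=2q-1$. By \eqref{f:ric},
\[
\zeta\eta'\leq|\zeta'|\eta-\lambda\eta^2+g,\qquad \zeta\vartheta\leq\Lambda(\eta+\sqrt g).
\]
If $l\geq\max\{1,4\Lambda/\lambda\}$, Young's inequality yields
\[
\begin{split}
\frac{(\zeta\eta^l\mathcal J)'}{\mathcal J}
&\leq(l+1)|\zeta'|\eta^l+l\eta^{l-1}(g-\lambda\eta^2)+\Lambda\eta^{l+1}+\Lambda\sqrt g\,\eta^l\\
&\leq l\,\eta^{l-1}\Big(-\frac\lambda2\eta^2+C(1+g)\Big),
\end{split}
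\]
with $C$ independent of $l$. The function $\zeta\eta^l\mathcal J$ is non-negative and vanishes for $t=0$. Hence
\[
\int_0^\tau\eta^{2q}\mathcal J\,dt\leq C\int_0^\tau(1+g)\eta^{2q-2}\one_B\,\mathcal J\,dt ,
\]
and by H\"older's inequality $\int_0^\tau\eta^{2q}\mathcal J\leq C^q\int_0^\tau(1+g)^q\one_B\,\mathcal J$. Integrating in $\xi$ and summing over $i$ gives $\int_B\eta^{2q}m\leq C^q\int_B(1+g)^qm$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cases}]
The four classes are invariant under reflection, with the same function $m$ below, so we only consider $\rho$.

\emph{Step 1: approximation.} We claim that, on every ball $B'\Subset\Omega$, the pair $(\rho,m)$, for a suitable $m$, is a limit of smooth pairs $(\rho_j,m_j)$, uniformly for $|p|\leq1$. These pairs satisfy the Riccati condition with $\lambda,\Lambda$ independent of $j$, and with $\|g_j\|_{L^q(B')}\leq C\Theta(q)$.

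Let $w$ be a smooth solution for a smooth gauge, and put $S:=D^2w$. Then $b_w=D_pH$. Differentiating $H(x,Dw)=1/2$ twice, we find that along the integral curves of $b_w$, for every $e\in\R^n$,
\begin{equation}\label{f:S}
\pscal{S'e}{e}=-D^2H[(e,Se),(e,Se)],\qquad \dive b_w=\tr(D^2_{pp}H\,S)+\tr D^2_{xp}H .
\end{equation}
To regularize in $p$, we average $H(x,Op)$ over $O\in SO(n)$ against a smooth approximate identity. This preserves convexity and homogeneity, and gives smoothness for $p\neq0$.

(A) We regularize $H$ in $p$, add $|p|^2/j$, and take $m=1$. Now $Dw$, and hence $P:=D^2_{pp}H(Dw)$, is constant along the integral curves. For $\theta:=\dive b_w=\tr(PS)$, \eqref{f:S} gives $\theta'=-\tr(PSPS)\leq-\theta^2/n$.

(B) We mollify $k$ and $g$, and take $m=k^2$, so that $m\,b_w=Dw$. Let $\nu:=Dw/k$ and $k_\nu:=\pscal{Dk}{\nu}$. Differentiating $|Dw|^2=k^2$ gives
\[
S\nu=Dk,\qquad \pscal{Dw}{D\Delta w}+|S|^2=k\Delta k+|Dk|^2 .
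\]
In an orthonormal basis containing $\nu$ we see that $|S|^2\geq|Dk|^2+(\Delta w-k_\nu)^2/(n-1)$. We set $\theta:=k^{-2/(n-1)}\Delta w$. With this power of $k$ the terms containing $k_\nu\Delta w$ cancel, and we obtain
\[
\theta'=k^{-2}\pscal{Dw}{D\theta}\leq k^{-2-2/(n-1)}\Big(k\Delta k-\frac{(\Delta w)^2+k_\nu^2}{n-1}\Big).
\]
This gives \eqref{f:ric} with a multiple of $g$. The constants depend only on $n$, $\min k$ and $\max k$.

(C) We mollify $H$ in $x$, regularize it in $p$, and take $m=1$. The three bounds are preserved, with $g$ replaced by its mollification. Let $\theta$ be the largest eigenvalue of $S$. At a time where $\theta$ is differentiable, $\theta'=\pscal{S'e}{e}$ for a unit eigenvector $e$. Since $|Dw|$ is bounded, \eqref{f:S} gives
\[
\theta'\leq-\lambda_0\theta^2+C\sqrt g\,|\theta|+Cg\leq-\frac{\lambda_0}2\theta^2+C'g,\qquad
\dive b_w\leq n\Lambda_0\theta^++C\sqrt g .
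\]

(D) We may take $g_j$ continuous and non-negative. We set $m_j=\sqrt{\det G_j}$, and let $\theta$ be the Laplace--Beltrami operator applied to $w$. Then $\theta=m_j^{-1}\dive(m_jb_w)$, and Bochner's formula gives $\theta'\leq-\theta^2/(n-1)+g_j$.

\emph{Step 2: passage to the limit.} Let $w$ be a distance function in $U$, let $x_0\in U$, and let $B'\Subset U$ be centred at $x_0$. We extend $\rho_j$ and $m_j$ to all $x\in\R^n$ by composing them with a fixed smooth map, with image compactly contained in $B'$, which is the identity near $x_0$. Let $d_j$ be the corresponding distances. If $B=B_r(x_0)$ is small enough, almost minimal curves between points of $\overline B$ stay where this map is the identity. Hence $d_j\to d_U$ uniformly on $\overline B\times\overline B$.

For $x\in\overline B$, consider the compact set of the points $y\in\overline B$ with $w(x)=w(y)+d_U(y,x)$. A minimum point of $w$ on this set cannot lie in $B$, because it is the final point of a ray. Therefore
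\[
w(x)=\min_{y\in\partial B}\big(w(y)+d_U(y,x)\big).
\]
If $(y_i)$ is dense in $\partial B$, the functions $w^j:=\min_{i\leq j}(w(y_i)+d_j(y_i,\cdot))$ thus converge uniformly to $w$ on $\overline B$.

Set $b_j:=D\rho_j(x,Dw^j)$. By Lemma~\ref{l:PW}, $\dive(m_jb_j)\leq h_j$ in $B'':=B_{r/2}(x_0)$, with $\|h_j\|_{L^{2q}(B'')}\leq C\sqrt{\Theta(q)}$ for $q\geq q_0$. After increasing $C$, this holds for all $q\geq1$. Along a subsequence, $h_j\rightharpoonup h$ in $L^2$ and $b_j\rightharpoonup\bar b$ weakly$^*$ in $L^\infty$. Then $h$ satisfies the same bounds, $\rho^0(x,\bar b)\leq1$, and $\dive(m\bar b)\leq h$.

The one-sided bound implies that the measures $\dive(m_jb_j)$ are locally bounded in $B''$. So, for $\varphi\in C_c^\infty(B'')$,
\[
\int\varphi\,m_j\pscal{b_j}{Dw^j-Dw}=-\int(w^j-w)\,m_j\pscal{b_j}{D\varphi}-\int\varphi\,(w^j-w)\,d\big(\dive(m_jb_j)\big)\to0 .
\]
Since $\pscal{b_j}{Dw^j}=1$, we get $\pscal{\bar b}{Dw}=1$. By \eqref{f:dual}, $\bar b=b_w$.

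Finally, H\"older's inequality gives $\int_Eh\leq C\omega(|E|)$ for $E\subseteq B''$, where
\[
\omega(s):=\inf_{q\geq1}s^{1-1/(2q)}\sqrt{\Theta(q)} .
\]
This function is concave, nondecreasing, positive for $s>0$, and tends to $0$ as $s\to0$. The choice $q=\log(1/s)$ shows that $\omega(s)\leq\sqrt e\,s\sqrt{\Theta(\log(1/s))}$ for $s\leq1/e$. So $\omega$ is an Osgood modulus, by \eqref{f:carl}. As $x_0$ is arbitrary, $\dive(m\,b_w)$ is a Radon measure in $U$ whose positive part has a density in $\mathcal M_\omega(U)$.
\end{proof}

\section{The existence result}\label{s:exist}

In this section we assume (H1)--(H5) and we write $u$ for $\uo$. Sets such as $\{u=t\}$ are understood as subsets of $\Omega$. The first lemma restricts the divergence bound to contact sets, and the second one says that such a set cannot grow out of nothing.

\begin{lemma}\label{l:contact}
Let $w$ be a distance function in $U$ with $\dive(m\,b_w)\leq h$. Let $z\leq w$ be a subsolution and $A:=\{z=w\}$. Then $\dive(\one_Am\,b_w)\leq h\one_A$ in $U$.
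\end{lemma}

\begin{proof}
Let $0\leq\varphi\in C_c^\infty(U)$ and $\beta_j(s):=(1-js)^+$. Testing with $\varphi\,\beta_j(w-z)$, and using \eqref{f:mono} and $\beta_j'\leq0$, we get
\[
-\int\beta_j(w-z)\,m\pscal{b_w}{D\varphi}\leq\int\beta_j(w-z)\,h\varphi .
\]
Now let $j\to\infty$.
\end{proof}

\begin{lemma}\label{l:osg}
Let $A,F\subset\Omega$ be compact, with $\HH(F)=0$, and let $t_1\leq+\infty$. Assume that $h\geq0$ satisfies \eqref{f:Mom} for $E\subseteq A$, and that
\[
\dive(\one_Am\,b)\leq h\one_A\qquad\text{in }\{u<t_1\}\setminus F .
\]
Then $|A\cap\{u<t_1\}|=0$.
\end{lemma}

\begin{proof}
Covering $F$ by finitely many balls with $\sum r_i^{n-1}$ small, we find Lipschitz functions $0\leq\chi_j\leq1$, vanishing near $F$, with $\chi_j\to1$ a.e.\ and $\int|D\chi_j|\to0$. For $s<t_1$ we test with $\chi_j(s-u)^+$, multiplied by a cut-off function equal to $1$ near $A$. Since $\pscal{b}{Du}=1$, in the limit we obtain
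\[
\int_{A\cap\{u<s\}}m\,dx\leq\int_Ah\,(s-u)^+dx=\int_{\min_Au}^s\ \int_{A\cap\{u<r\}}h\,dx\,dr\qquad(s\geq\min_Au).
\]
Thus $M(s):=|A\cap\{u<s\}|$ satisfies $M(s)\leq c\int_{\min_Au}^s\omega(M(r))\,dr$, and Osgood's lemma applies.
\end{proof}

\begin{prop}\label{p:J}
The set $J$ is negligible.
\end{prop}

\begin{proof}
Fix $\delta>0$, and for $i\in\mathbb Z$ let $S_i:=\{i\delta<u<(i+1)\delta\}$. Let $z_i$ be the smallest extension to $S_i$ of the values of $u$ on $\partial S_i$. By Lemma~\ref{l:ext}(iii) and Remark~\ref{r:touch},
\[
J\cap S_i\subseteq O_i:=\{x\in S_i:\ z_i(x)<u(x)\}.
\]
Let $0\leq\zeta\in C_c^\infty(\Omega)$, and let $\beta\colon\R\to[0,1]$ be smooth, nondecreasing and zero near $0$. The function $\zeta\,\beta(u-z_i)(u-i\delta)$ has compact support in $S_i$. We use it to test the measure $\mu:=\dive(m\,b)$. By \eqref{f:mono},
\[
\int_{S_i}m\,\zeta\,\beta(u-z_i)\,dx\leq\delta\int_{S_i}\zeta\,d|\mu|+\delta\int_{S_i}m|b|\,|D\zeta|\,dx .
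\]
Letting $\beta\uparrow\one_{(0,\infty)}$ and summing over $i$, we get $\int_{\bigcup_iO_i}m\zeta\leq C_\zeta\,\delta$. Since the level sets of $u$ are negligible and $\delta,\zeta$ are arbitrary, $|J|=0$.
\end{proof}

The next lemma prevents the rays from concentrating.

\begin{lemma}\label{l:null}
Let $F\subseteq\{u=t\}$ with $\HH(F)=0$. Then the set
\[
P(F):=\{x\in\Omega:\ u(x)>t,\ \text{every ray in $\Gamma(x)$ meets $F$}\}
\]
is negligible.
\end{lemma}

\begin{proof}
After enlarging $F$, we may assume that it is a countable intersection of relatively open subsets $F_j$ of $\{u=t\}$. Each $P(F_j)$ is open, by Lemma~\ref{l:ext}(ii). So $P(F)=\bigcap_jP(F_j)$ is a Borel set, and it suffices to prove that every compact $C\subseteq P(F)$ is negligible.

Let $A$ be the union of the arcs $\gamma([t,u(x)])$, for $x\in C$ and $\gamma\in\Gamma(x)$. All these rays leave $\partial\Omega$ before time $t$. By Lemma~\ref{l:ext}(ii), $A$ is therefore a compact subset of $\Omega$, and $F':=A\cap\{u=t\}$ is a compact subset of $F$.

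The subsolution $z(y):=\max_{x\in C}(u(x)-d(y,x))$ satisfies $z\leq u$, with equality on $A$. Conversely, suppose that $z(y)=u(y)>t$, and let $x\in C$ realize the maximum. We follow a ray in $\Gamma(y)$ and then an almost minimal curve from $y$ to $x$. By Lemma~\ref{l:ext}(ii), these curves subconverge to a curve which is at $y$ at time $u(y)$, and whose last part belongs to $\Gamma(x)$. That part starts before time $t$, so $y\in A$.

Hence $A=\{z=u\}$ in $\{u>t\}$. By (H5) and Lemma~\ref{l:contact}, $\dive(\one_Am\,b)\leq h\one_A$ there, with $h\in\mathcal M_\omega(\Omega)$. This inequality is trivial in $\Omega\setminus A$, so it holds in $\Omega\setminus F'$. Lemma~\ref{l:osg} gives $|A|=0$, and $C\subseteq A$.
\end{proof}

We now exclude branching on a small scale. Here we use the estimate for both $\rho$ and $\check\rho$.

\begin{lemma}\label{l:branch}
Let $t<t'$, and let $F_1,F_2$ be disjoint compact subsets of $\{u=t\}$ whose Euclidean distance from $\partial\Omega$ is larger than $(t'-t)/c_1$. Let $A_i$ be the union of the rays of $u$ which are defined on $[t,t']$ and start from $F_i$. Then $Z:=A_1\cap A_2$ is negligible.
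\end{lemma}

\begin{proof}
We may assume that $Z\neq\emptyset$. Put $F_3:=F_1\cup F_2$, $A_3:=A_1\cup A_2$, and
\[
u_i:=t+d(F_i,\cdot)\quad(i=1,2,3),\qquad z:=t'-d(\cdot,\{u=t'\}).
\]
These are subsolutions, and $z\leq u\leq u_i$. Curves starting from $F_3$ with length close to $t'-t$ remain in a fixed compact subset of $\Omega$. It follows, by Ascoli's theorem, that $A_i=\{z=u_i\}$ and that $A_i$ is compact. In particular $Dz=Du=Du_i$ a.e.\ on $A_i$.

By Remark~\ref{r:dist}, in $S:=\{t<u<t'\}$ the functions $u_1,u_2$ are distance functions for $\rho$, and $-z$ is a distance function for $\check\rho$. We apply Lemma~\ref{l:contact} to the pairs $z\leq u_1$ and $z\leq u_2$, and, for $\check\rho$, to the pair $-u_3\leq-z$. On the three contact sets the corresponding fields are $b$, $b$ and $-b$. We obtain $h_1,h_2,h_3\in\mathcal M_\omega(S)$ such that, in $S$,
\[
\dive(\one_{A_1}m\,b)\leq h_1,\qquad\dive(\one_{A_2}m\,b)\leq h_2,\qquad-\dive(\one_{A_3}m\,b)\leq h_3 .
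\]
Since $\one_Z=\one_{A_1}+\one_{A_2}-\one_{A_3}$, we get $\dive(\one_Zm\,b)\leq h:=h_1+h_2+h_3$. The left-hand side is therefore a Radon measure, and it is supported in the \emph{closed} set $Z$. Consequently
\[
\dive(\one_Zm\,b)\leq h\one_Z\qquad\text{in }S .
\]
As $F_1\cap F_2=\emptyset$, the set $Z$ does not meet $\{u=t\}$. So, for $t_1<t'$, the set $A:=Z\cap\{u\leq t_1\}$ is a compact subset of $S$, and the inequality holds in all of $\{u<t_1\}$. Lemma~\ref{l:osg} gives $|Z\cap\{u<t_1\}|=0$. Letting $t_1\uparrow t'$, and recalling that $|\{u=t'\}|=0$, we conclude.
\end{proof}

We shall use twice the following consequence of the coarea formula:
\begin{equation}\label{f:coarea}
|N|=0\quad\Longrightarrow\quad\HH(N\cap\{u=s\})=0\quad\text{for a.e.\ }s .
\end{equation}

\begin{prop}\label{p:one}
For a.e.\ $x\in\Omega$, the set $\Gamma(x)$ is a singleton.
\end{prop}

\begin{proof}
Let $N$ be the union of $J$ and of the countably many sets $Z$ of Lemma~\ref{l:branch} for which $t,t'$ are rational and each $F_i$ is the intersection of $\{u=t\}$ with a closed ball of rational centre and radius. Then $|N|=0$. Choose a countable dense set $\mathcal S$ of levels for which \eqref{f:coarea} holds. By Lemma~\ref{l:null}, the set
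\[
N':=N\cup\bigcup_{s\in\mathcal S}P(N\cap\{u=s\})
\]
is negligible.

Suppose that $x\notin J$ and that $\Gamma(x)$ is not a singleton. We prolong all the rays in $\Gamma(x)$ beyond $x$ by one fixed ray. Let $t_0\leq u(x)$ be the least time from which they are all defined and coincide, and let $\gamma$ be their common part. Then $\gamma(t_0)\in\Omega$, for otherwise they would all be equal.

There are rational times $t<t_0$, arbitrarily close to $t_0$, at which two of these rays differ. Taking such a $t$ and a rational $t'>t_0$, both close enough to $t_0$, we see that $\gamma([t_0,t'])$ lies in one of the sets $Z$, and hence in $N$. If $t_0=u(x)$, then $x\in N$. Otherwise $x\in P(N\cap\{u=s\})$ for any $s\in\mathcal S$ with $t_0<s<\min\{t',u(x)\}$. In both cases $x\in N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Let $\Omega_0\subseteq\Omega$ be a Borel set of full measure on which $\Gamma(x)=\{\gamma_x\}$. By Lemma~\ref{l:ext}(ii), the set $\{(x,t):\ x\in\Omega_0,\ a(x)<t<u(x)\}$ is relatively open in $\Omega_0\times\R$, and the map $(x,t)\mapsto\gamma_x(t)$ is continuous on it. The image of $f(x)\,dx\,dt$ under this map is a finite measure on $\Omega$, because $u$ is bounded.

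Let $N\subset\Omega$ be a Borel null set. By \eqref{f:coarea} and Lemma~\ref{l:null}, for a.e.\ $t$ the set of $x$ with $\gamma_x(t)\in N$ is negligible. By Fubini's theorem the image measure vanishes on $N$. So it has a density $v_f$, and \eqref{f:vf} holds.

Taking for $N$ the set where $u$ is not differentiable, we see that $\gamma_x'(t)=b(\gamma_x(t))$ for a.e.\ $(x,t)$. Hence, for $\varphi\in C_c^\infty(\Omega)$,
\[
\int_\Omega v_f\pscal{b}{D\varphi}\,dx=\int_\Omega f(x)\int_{a(x)}^{u(x)}\frac d{dt}\varphi(\gamma_x(t))\,dt\,dx=\int_\Omega f\varphi\,dx .
\]
Since $\rho(x,Du)=1$ a.e., the pair $(\uo,v_f)$ is a solution.
\end{proof}

\section{The minimum problem}\label{s:min}

From now on $u$ denotes again a general element of $X_\phi$. Since $\uo$ is maximal, $u$ minimizes $-\int_\Omega fu\,dx$ on $X_\phi$ if and only if $u=\uo$ on $\spt f$. As in \cite[Sect.~5]{CM}, the system splits into this minimum problem and the linear equation
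\begin{equation}\label{f:lin}
-\dive(v\,b)=f\quad\text{in }\Omega,\qquad v\in L^1_+(\Omega).
\end{equation}
In both \eqref{f:MK} and \eqref{f:lin} we may use as a test function any locally Lipschitz $\varphi\in C(\overline\Omega)$ which has bounded gradient and vanishes on $\partial\Omega$. To see this, approximate $\varphi$ by $\sgn(\varphi)(|\varphi|-\varepsilon)^+$ and mollify.

\begin{prop}\label{p:dec}
Assume (H1)--(H4). A pair $(u,v)\in X_\phi\times L^1_+(\Omega)$ solves \eqref{f:MK} if and only if $u=\uo$ on $\spt f$ and $v$ solves \eqref{f:lin}.
\end{prop}

\begin{proof}
If $(u,v)$ is a solution, testing with $\uo-u$ gives
\[
0\leq\int f(\uo-u)=\int v\big(\pscal{D\rho(x,Du)}{D\uo}-1\big)\leq0 .
\]
So $u=\uo$ on $\spt f$. By \eqref{f:dual}, $D\rho(x,Du)=b$ a.e.\ on $\{v>0\}$, and \eqref{f:lin} follows.

Conversely, testing \eqref{f:lin} with $\uo-u$ gives $\int v(1-\pscal{b}{Du})=0$. By \eqref{f:dual}, $\rho(x,Du)=1$ and $D\rho(x,Du)=b$ a.e.\ on $\{v>0\}$.
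\end{proof}

\section{Uniqueness of the $v$-component}\label{s:uv}

We compare an arbitrary solution of \eqref{f:lin} with $v_f$ by perturbing the constraint. The next lemma does not require (H5), and it will also be used in the counterexamples.

\begin{lemma}\label{l:low}
Assume (H1)--(H4), and let $v$ solve \eqref{f:lin}.

\noindent (i) For every $\psi\in C_c(\Omega)$, $\psi\geq0$,
\[
\int_\Omega v\psi\,dx\geq\int_\Omega fI_\psi\,dx,\qquad I_\psi(x):=\inf_{\gamma\in\Gamma(x)}\int\psi(\gamma(t))\,dt .
\]
\noindent (ii) If $f=0$, then $v=0$ a.e.\ in $\Omega\setminus T$.
\end{lemma}

\begin{proof}
(i) The function $I_\psi$ is lower semicontinuous, by Lemma~\ref{l:ext}(ii). For $\varepsilon>0$, $\uo$ is a subsolution for the gauge $\rho/(1+\varepsilon\psi)$. Let $u_\varepsilon\geq\uo$ be the largest extension of $\phi$ for this gauge. Since $\pscal{b}{Du_\varepsilon}\leq1+\varepsilon\psi$, testing with $u_\varepsilon-\uo$ gives
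\begin{equation}\label{f:eps}
\int_\Omega f\,\frac{u_\varepsilon-\uo}{\varepsilon}\,dx\leq\int_\Omega v\psi\,dx .
\end{equation}
Fix $x\in\Omega$ and let $\gamma_\varepsilon$ be an optimal curve for $u_\varepsilon(x)$. We parametrize it as an entering curve for $\rho$, and call $t_\varepsilon$ its final time. Then
\[
t_\varepsilon\geq\uo(x),\qquad u_\varepsilon(x)=t_\varepsilon+\varepsilon\int\psi(\gamma_\varepsilon(t))\,dt .
\]
Comparison with a ray in $\Gamma(x)$ shows that $u_\varepsilon(x)\to\uo(x)$, so $t_\varepsilon\to\uo(x)$. By Lemma~\ref{l:ext}(ii),
\[
\liminf_{\varepsilon\to0}\frac{u_\varepsilon(x)-\uo(x)}{\varepsilon}\geq\liminf_{\varepsilon\to0}\int\psi(\gamma_\varepsilon(t))\,dt\geq I_\psi(x).
\]
We conclude by applying Fatou's lemma in \eqref{f:eps}.

(ii) Testing with $e^{\uo}(\uo-\ul)$ gives
\[
\int_\Omega v\,e^{\uo}\big[(\uo-\ul)+\pscal{b}{D\uo-D\ul}\big]\,dx=0 .
\]
Both terms in the bracket are non-negative, and by \eqref{f:T} the first one is positive outside $T$.
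\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii) and (iii)]
Let $v$ solve \eqref{f:lin}. By Lemma~\ref{l:low}(i), Proposition~\ref{p:one} and \eqref{f:vf}, we have $\tilde v:=v-v_f\geq0$. Since $\dive(\tilde v\,b)=0$, Lemma~\ref{l:low}(ii) shows that $\tilde v$ vanishes outside $T$. In view of Proposition~\ref{p:dec}, this proves (ii), and also the uniqueness of $v$ when $|T|=0$.

If $|T|>0$, we argue as in \cite[Sect.~6]{CM}. We apply part (i) of the theorem with the source $\one_T$, first to $(\rho,\phi)$ and then to $(\check\rho,-\phi)$, obtaining two densities $v_1$ and $v_2$. The second problem has Lax--Hopf function $-\ul$ and the same set $T$, and its field equals $-b$ a.e.\ on $T$. By \eqref{f:T} and \eqref{f:vf}, both densities vanish outside $T$. Therefore
\[
-\dive(v_1b)=\one_T=\dive(v_2b).
\]
So $v_1+v_2\neq0$, and $v_f+c(v_1+v_2)$ solves \eqref{f:lin} for every $c\geq0$.
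\end{proof}

\section{Uniqueness of the $u$-component}\label{s:uu}

Let $U:=\Omega\setminus\spt f$. Define $u_f$ in $U$ as the smallest extension of the values of $\uo$ on $\partial U$, and set $u_f:=\uo$ on $\overline\Omega\setminus U$. Splitting a curve at its first and last point outside $U$, we see that $u_f\in X_\phi$. By Proposition~\ref{p:dec} and the existence of $v_f$, the $u$-components are exactly the functions $u\in X_\phi$ with $u_f\leq u\leq\uo$.

\begin{proof}[Proof of Theorem~\ref{t:main}(iv)]
If $x\in J\setminus\spt f$, then $u_f(x)<\uo(x)$, by Lemma~\ref{l:ext}(iii) and Remark~\ref{r:touch}. So uniqueness fails.

Conversely, let $J\subseteq\spt f$, and suppose that $\uo-u_f$ has a positive maximum. Its maximum points form a compact subset of $U$. Choose among them a point $x$ where $\uo$ is largest. Since $x\notin J$, a ray of $\uo$ starts at $x$. Along this ray $\uo-u_f$ is nondecreasing and $\uo$ is strictly increasing, which contradicts the choice of $x$.
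\end{proof}

\section{Optimality of the assumptions}\label{s:sharp}

We construct a medium in which a set of rays of positive measure passes through a single point. The effect is similar to that of the re-entrant corners in the examples of \cite{CM2}, but here it takes place inside $\Omega$ and is caused only by the weight.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\emph{Step 1: the profile of the cusp.} For $\tau\geq1$ define $\ell(\tau)$ by
\[
\frac1{\ell(\tau)}:=\int_1^\infty\frac{q}{(q+\tau)^2}\,\frac{dq}{\sqrt{\Theta(q)}} .
\]
Then $\ell$ is increasing, $\ell(\tau)/\tau^2$ is decreasing, and
\[
|\ell^{(j)}|\leq C_j\,\ell,\qquad\int_1^\infty\frac{d\tau}{\ell(\tau)}<\infty,\qquad\ell^2\leq C\Theta .
\]
The first two properties follow by differentiating and integrating under the integral sign. The last one follows by restricting the integral to $1\leq q\leq\tau$, for $\tau\geq2$.

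For small $s>0$ define $\tau(s)$ by $s=\int_{\tau(s)}^\infty d\tau/\ell(\tau)$, and set
\[
R(s):=e^{-\tau(s)},\qquad\alpha(s):=\ell(\tau(s)).
\]
Then $\tau'=-\alpha$, $R'=\alpha R$ and $|R^{(j)}|\leq C_j\alpha^jR$. Since $\ell(\tau)\leq C\tau^2$, we have $\alpha^jR\to0$ as $s\to0$, for every $j$.

\emph{Step 2: the weights.} Write $x=(s,y)\in\R\times\R^{n-1}$. Fix a smooth function $\Psi$, compactly supported in the open unit ball of $\R^{n-1}$, with $\Psi(z)=|z|^2/2$ for $|z|\leq1/2$. For $s>0$ let
\[
W(s,y):=R(s)R'(s)\,\Psi\big(y/R(s)\big),\qquad\text{so that}\qquad|\partial_s^iD_y^jW|\leq C_{ij}\,\alpha^{i+1}R^{2-j}.
\]
Let $\Omega:=(-\delta,\delta)\times\{|y|<1\}$, with $\delta$ so small that $R(\delta)<1/2$, $|DW|\leq1/2$ and $|W|<\delta/4$. We use the two functions
\[
w_1(s,y):=s+\one_{\{s>0\}}W(s,y),\qquad w_2(s,y):=s+\sgn(s)\,W(|s|,y).
\]
Let $w$ be either of them, and put $k:=|Dw|$. Then $w\in C^1(\overline\Omega)$, $w$ is smooth away from the origin, and $k=1$ outside the cusp $\{|y|<R(|s|)\}$.

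For $s>0$ we have $k^2=1+2\partial_sW+|DW|^2$. The bounds on $W$ give $|Dk|\leq C\alpha^2R$ and $|D^2k|\leq C\alpha^2$, and the same holds symmetrically for $s<0$. Hence $k\in C^1(\overline\Omega)$, and for $q\geq1$
\[
\int_\Omega|D^2k|^q\,dx\leq C^q\int_1^\infty\ell(\tau)^{2q}e^{-\tau}d\tau\leq C^q\ell(q)^{2q}\int_0^\infty\max\{1,\tau/q\}^{4q}e^{-\tau}d\tau\leq\big(C'\Theta(q)\big)^q .
\]
Thus $|D^2k|\in Y_\Theta$.

\emph{Step 3: the rays.} For $\rho=|p|/k$, the rays of $w$ are the integral curves of $Dw/k^2$. They are graphs over the $s$-axis, they are horizontal where $|y|\geq1/2$, and they can meet only at the origin. For $s>0$ and $z:=y/R(s)$ with $|z|\leq1/2$, they satisfy
\[
\frac{dz}{ds}=\alpha z\Big(\frac1{1+\partial_sW}-1\Big),\qquad\text{so that}\qquad\Big|\frac{dz}{ds}\Big|\leq C\alpha^3R^2|z| .
\]
If $\delta$ is small, the curves which end on the disc $\Sigma:=\{s=\delta,\ |y|\leq R(\delta)/4\}$ therefore stay in $\{|z|<1/2\}$ for $0<s\leq\delta$. So they all pass through the origin. Let $Q$ be the union of their parts in $\{0<s<\delta\}$. It contains a neighbourhood of the segment $(0,\delta)\times\{0\}$.

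\emph{Step 4: proof of (a) and (b).} Let $\phi$ be the trace of the subsolution $\min\{w,\delta-w\}$. Every point of $\Omega$ is reached by a ray of this function, starting from one of the faces $\{s=\pm\delta\}$. So this function is $\uo$. Its rays are integral curves of $\pm Dw/k^2$ which do not cross $\{w=\delta/2\}$. None of them ends on $\partial\Omega$, and hence $T=\emptyset$. Let $f:=\one_E$, where $E$ is a closed ball in the interior of $Q\cap\{w<\delta/2\}$.

Take $w=w_1$. For $x\in E$, the only ray in $\Gamma(x)$ contains the segment $[-\delta,0]\times\{0\}$. By Proposition~\ref{p:dec} and Lemma~\ref{l:low}(i), a solution would satisfy
\[
\int_\Omega v\psi\,dx\geq|E|\int_{-\delta}^0\psi(s,0)\,ds\qquad\text{for all }0\leq\psi\in C_c(\Omega).
\]
This is impossible for $v\in L^1$, and (a) is proved.

Take now $w=w_2$, so that the rays are symmetric with respect to $\{s=0\}$. We superpose, as in \eqref{f:vf}, the arcs from the origin to the points of $E$. The resulting measure is absolutely continuous, because the flow is smooth away from the origin. Its density $v^0$ satisfies
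\[
-\dive(v^0b)=f-|E|\,\delta_0 ,
\]
where $\delta_0$ is the Dirac mass at the origin. Next, let $\mu$ be a probability density on the mirror image of $\Sigma$. We superpose, with weight $\mu$, the arcs from this disc to the origin. The flow is smooth and transversal to the disc, so we obtain $v^\mu\in L^1_+(\Omega)$ with $-\dive(v^\mu b)=\delta_0$ in $\Omega$. Different densities $\mu$ give different functions $v^\mu$. Each $v^0+|E|\,v^\mu$ solves \eqref{f:lin}, and (b) is proved.

\emph{Step 5: proof of (c).} Take $w=w_1$ and $f=0$. For $s>0$, let $(\delta,Y(x))$ be the final point of the integral curve through $x$. The map $Y$ is smooth and constant along the curves. Put
\[
\chi:=\big(|Y|-R(\delta)/4\big)^+,\qquad\psi:=\big((w-\delta/2)^+\chi\big)^2 ,
\]
with $\psi:=0$ for $s\leq\delta/4$. Then $\psi\in C^1(\overline\Omega)$, and
\[
\pscal{Dw}{D\psi}=2k^2(w-\delta/2)^+\chi^2,\qquad|D\psi|^2\leq C\,(w-\delta/2)^+\chi^2 .
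\]
For small $\varepsilon>0$ we thus have $|D(w-\varepsilon\psi)|\leq k$, with strict inequality exactly where $\psi>0$.

Let $\phi$ be the trace of $w-\varepsilon\psi$. The rays of this function with both endpoints on $\partial\Omega$ avoid $\{\psi>0\}$, and so they are precisely the complete integral curves of $Dw/k^2$ which end on $\Sigma$. Hence $T=Q\cup((-\delta,0]\times\{0\})$ and $|T|>0$. Moreover $b=Dw/k^2$ a.e.\ on $T$.

If $v$ solves \eqref{f:lin}, then $v=0$ a.e.\ outside $Q$, by Lemma~\ref{l:low}(ii). Testing with $(\delta-|s|)\min\{1,2-2|y|\}$ gives $\int_Qv\,k^{-2}\partial_sw\,dx=0$. Since $\partial_sw\geq1/2$, the only solution is $v=0$.
\end{proof}

Our last example shows that, when the constraint depends on $x$, the $C^1$ regularity of $K(x)$ is not sufficient, however regular the dependence on $x$ may be.

\begin{ehse}\label{e:lr}
Let $1<r<2$, $\Omega=(-1,1)^2$, and
\[
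\rho(x,p):=\Big(\frac{|p_1|^r+|p_2|^r}{1+x_2^2}\Big)^{1/r},\qquad w(x):=x_1+\frac r{r+2}\,|x_2|^{1+2/r}.
\]
The sets $K(x)$ are dilations, by an analytic factor, of a fixed strictly convex body of class $C^1$. We have $\rho(x,Dw)=1$, and the rays of $w$ are the solutions of
\[
\frac{dx_2}{dx_1}=\sgn(x_2)\,|x_2|^{2(r-1)/r}.
\]
Every point is reached by a ray from the side $\{x_1=-1\}$, so $\uo=w$ for $\phi=w|_{\partial\Omega}$. The exponent $2(r-1)/r$ is less than $1$. Hence, for $x$ in a small disc $E$ centred at $(1/2,0)$, the ray in $\Gamma(x)$ contains the segment $[-1,0]\times\{0\}$. By Proposition~\ref{p:dec} and Lemma~\ref{l:low}(i), problem \eqref{f:MK} with $f=\one_E$ has no solution.
\end{ehse}

\end{document}
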